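\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\Si{\Sigma}
\def\si{\sigma}
\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\eps{\varepsilon}
\def\cinfc{C^{\infty}_c}
\def\db{\overline{\partial}}
\def\zb{\overline{z}}
\def\vb{\overline{v}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\dd{\mathbf{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\heading}[1]{\vskip 1cm\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\large THE RIEMANN-ROCH THEOREM FOR ONE-DIMENSIONAL\\ COMPLEX GROUPOIDS FROM CAUCHY'S FORMULA}
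\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
Let $\Gamma$ be a pseudogroup of conformal mappings acting without fixed point on a Riemann surface $\Si$. We give a short proof of Perrot's formula $2[\Si]+e(\Si\rtimes\Gamma)$ for the Chern character of the Dolbeault $K$-cycle in periodic cyclic cohomology. Explicit homotopies reduce the hypoelliptic operator to two copies of the operator $\db$ of $\Si$. The character of the latter is an integral of three Cauchy kernels, which we evaluate by residues. No local index formula, Hopf algebra or Gelfand-Fuchs cohomology is needed.
\end{abstract}

\heading{I. Introduction}

Connes and Moscovici \cite{CM95} showed that a pseudogroup which preserves no metric still has natural $K$-cycles, given by hypoelliptic operators on the bundle of metrics. For a pseudogroup $\Gamma$ of conformal mappings of a Riemann surface $\Si$, Perrot \cite{P1} built in this way a Dolbeault $K$-cycle $Q$. He proved that, in the absence of fixed points,
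\[
\ch_*(Q)=2[\Si]+e(\Si\rtimes\Gamma)\ ,
\]
where the Euler class $e$ involves the modular automorphism group. His proof rests on the index theorem of \cite{CM98}, hence on the local index formula, Hopf cyclic cohomology and its identification with Gelfand-Fuchs cohomology. The two coefficients are then read off from the classical Riemann-Roch theorem. Perrot and Rodsphon \cite{PR} later computed the characters of such hypoelliptic operators without Hopf algebras, using an algebraic JLO formula on formal Heisenberg symbols.

The work closest to ours is \cite{P2}. There Perrot uses the Cauchy kernel to make the operator $\db$ of the plane into a quasihomomorphism, and computes its effect on $K$-theory through a renormalised anomaly formula. He allows fixed points, and finds Lefschetz terms together with a Todd class built from the differential $d-\frac12\delta$ that we shall meet below. That result concerns $\db$ and not $Q$.

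We prove the theorem of \cite{P1}, for $Q$ itself and as an equality of periodic cyclic classes, in two independent steps. In section IV we show that $\ch_*(Q)=2\ch(\db)$. The point is that $Q$ comes from a complex, and that the character of a complex requires no invariant metric. In section V we compute the 2-cocycle $\ch(\db)$ by applying Cauchy's formula twice. The double poles give the Todd class and the simple poles give a coboundary.

The tools we quote are the symbol calculus in which $Q$ is defined, the basic properties of Connes' character, Hodge theory on a torus, and excision, which serves only to define the Thom map. Several ideas are borrowed. The deformation to the trivial modular action, the use of an atlas and the change of volume form come from \cite{P1}, and the Cauchy module from \cite{P2}. The homotopy formula is Connes' \cite{C}, the weights are the device of Douglis and Nirenberg, and the end of section IV adapts the multiplicativity argument of \cite{AS}.

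\heading{II. The Dolbeault $K$-cycle and the Thom map}

Let $\Si$ be a Riemann surface without boundary and $\Gamma$ a discrete pseudogroup of local conformal mappings. The algebra $\Ac=\cinfc(\Si)\rtimes\Gamma$ of the groupoid of germs is spanned by the elements $fU^*_\psi$, with $\psi\in\Gamma$ and $f\in\cinfc(\Dom\psi)$. The product is
\[
f_1U^*_{\psi_1}\,f_2U^*_{\psi_2}=f_1\,(f_2\circ\psi_1)\,U^*_{\psi_2\psi_1}\ .
\]
All cochains are bounded on bounded sets of test functions, and $HP$ denotes even periodic cyclic cohomology. The periodicity operator $S$ is normalised so that a cyclic cocycle $\varphi$ pairs with an idempotent $p$ by $\varphi(p,\dots,p)$.

Fix a volume form $\nu$ on $\Si$. Writing a K\"ahler metric as $e^{2r}\nu$ identifies the bundle of metrics $P$ with $\Si\times\rr$, and $P\times\rr$ with $\Si\times\rr^2$. For $\la\in[0,1]$ let $\Gamma$ act on this space by
\begin{equation}\label{act}
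(z,r,x)\mapsto(\psi(z),\,r-\la c_\psi(z),\,x)\ ,\qquad c_\psi=\tfrac12\ln(\psi^*\nu/\nu)\ ,
\end{equation}
and let $\Bc_\la=\cinfc(\Si\times\rr^2)\rtimes_\la\Gamma$ be the crossed product. The natural action is $\la=1$.

Put $v=r+ix$. The signature grading splits the forms on the fibre $\rr^2$ into $\Lambda^+$, with basis $(1+i\,dr\,dx,\ dv)$, and $\Lambda^-$, with basis $(1-i\,dr\,dx,\ d\vb)$. In these bases the vertical operator $d_Vd_V^*-d_V^*d_V$ is $q+q^*$, with
\begin{equation}\label{q}
q=4\begin{pmatrix}\partial_v\partial_{\vb}&0\\0&-\partial_{\vb}^2\end{pmatrix}:\ \Lambda^+\to\Lambda^-\ .
\end{equation}
Give $\Lambda^+$ and $\Lambda^-$ the degrees 0 and 1, and form the graded tensor product
\[
E=\Lambda^{0,*}\Si\otimes(\Lambda^+\oplus\Lambda^-)=E^0\oplus E^1\oplus E^2\ ,\qquad D=\db+q\ ,\qquad D^2=0\ .
\]
The algebra $\Bc_\la$ acts on the sections of $E$ by multiplication and pullback; call this representation $\pi_\la$. For $\la=1$, the horizontal metric $e^{2r}\nu$ and the vertical metric $|dv|^2$ give an invariant scalar product. The Dolbeault $K$-cycle of \cite{P1} is, up to terms of lower order,
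\[
Q=D+D^*\ .
\]

Orders are counted as in \cite{CM95}: a derivative along the fibre has order 1 and a derivative along $\Si$ has order 2. If $\zeta$ and $\xi$ are the horizontal and vertical covariables, the local Sobolev spaces $H^s$ are thus defined by the weight $(1+|\zeta|^2+|\xi|^4)^{s/4}$. We use the following properties of the corresponding pseudodifferential calculus (\cite{CM95}; see also \cite[\S2.1]{PR}). Symbols of order $m$ give operators which locally map $H^s$ to $H^{s-m}$. Principal symbols, taken modulo order $m-1$, are multiplicative. Diffeomorphisms preserving the fibration preserve the spaces $H^s$ locally and act naturally on principal symbols.

The principal symbol $\si$ of $D$ satisfies
\begin{equation}\label{symb}
\si^2=0\ ,\qquad \si\si^*+\si^*\si=\mu^2\ ,
\end{equation}
where $\mu$ is a positive elliptic scalar symbol of order 2. For $\la=1$, the symbols $\si$, $\si^*$ and $\mu$ are $\Gamma$-invariant. The class $\ch(Q)\in HP(\Bc_1)$ is Connes' character of the phase of $Q$, that is, of a properly supported operator with principal symbol $\mu^{-1}(\si+\si^*)$.

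\medskip
To state the theorem one must carry this class to $\Ac$ by the Thom map. Allow functions which, instead of vanishing for large $r$, become independent of $r$, and do the same for $x$. Evaluation at $+\infty$ gives two linearly split extensions
\begin{gather*}
0\to\cinfc(P)\rtimes_\la\Gamma\to\mathcal{C}_\la\to\Ac\to0\ ,\\
0\to\Bc_\la\to\mathcal{C}'_\la\to\cinfc(P)\rtimes_\la\Gamma\to0\ .
\end{gather*}
The first is the smooth form of the extension representing Connes' Thom isomorphism \cite{C0,FS}, and the second is the suspension. An extension of complete bornological algebras with a bounded linear section has a natural six-term exact sequence in periodic cyclic cohomology \cite{CQ,M}. The Thom map $\Th_\la:HP(\Bc_\la)\to HP(\Ac)$ is the composite of the two connecting maps, times a universal constant fixed below. The class to be computed is
\[
\ch_*(Q)=\Th_1\ch(Q)\ \in HP(\Ac)\ .
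\]

We need only two properties of $\Th$, naturality and normalisation. They are also the ones on which the descent in \cite[\S V]{P1} is based. First let $\Bc=\cinfc([0,1]\times\Si\times\rr^2)\rtimes\Gamma$ be the algebra of the whole family (\ref{act}), with evaluations $\mathrm{ev}_\la:\Bc\to\Bc_\la$. Apply the same construction to $\Bc$ and restrict to functions constant in $\la$. This gives one map $HP(\Bc)\to HP(\Ac)$ whose composite with $\mathrm{ev}_\la^*$ is $\Th_\la$ for every $\la$. Hence
\begin{equation}\label{T1}
\mathrm{ev}_1^*\varphi_1=\mathrm{ev}_0^*\varphi_0\quad\Longrightarrow\quad\Th_1\varphi_1=\Th_0\varphi_0\ .
\end{equation}

Secondly, $\Th_0$ is Bott periodicity. Indeed $\mathcal{C}_0$ and $\mathcal{C}_0'$ are cones, so $\Th_0$ is bijective, and by Stokes' formula it inverts the cup product with $[\rr^2]$ up to a constant. We normalise it to be the evaluation on the Bott class, which is the following operation. Let $p\in M_2(C^\infty(\rr^2))$ be a projection of rank one and degree one, equal to a constant $p_0$ outside a compact subset of the unit disc $\Omega$. Restrict $\varphi\in HP(\Bc_0)$ to $\cinfc(\Si\times\Omega)\rtimes_0\Gamma$, and let $\tilde\varphi$ be any extension to the algebra obtained by adjoining $\Ac\otimes1$. Then
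\begin{equation}\label{T2}
\Th_0\varphi=p^*\tilde\varphi-p_0^*\tilde\varphi\ ,
\end{equation}
where $p^*$ is the pullback by $a\mapsto a\otimes p$, combined with the matrix trace.

\heading{III. Characters without an invariant metric}

We shall use Connes' character for operators $F$ which are neither bounded nor self-adjoint. The underlying space will be a surface, or its product with $\rr^2$ or with a torus. Operators are properly supported, and ``order $m$'' means only that they locally map $H^s$ to $H^{s-m}$ continuously for all $s$. A compactly supported operator of sufficiently negative order is trace class, and its supertrace $\Str$ is computed by integrating its continuous kernel on the diagonal. The supertrace vanishes on a supercommutator if one factor has compact support and the sum of the two orders is sufficiently negative.

Suppose that the bundle is a finite sum $\bigoplus E^j$, and choose real \emph{weights} $\ell_j$. A block $E^j\to E^{j'}$ of order $m$ is said to have \emph{weighted order} $m+\ell_{j'}-\ell_j$. Weighted orders add under composition and differ from orders by a bounded amount.

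\begin{definition}\label{mod}
A \emph{module} over an algebra consists of a continuous representation $\pi$ by even compactly supported operators and an odd operator $F$ of finite order, with the following property. For some weights and some $\eps>0$, every $\pi(a)$ has weighted order $0$, while $[F,\pi(a)]$ and $F^2-1$ have weighted order $-\eps$.

A \emph{homotopy} is a family $(\pi_t,F_t)$, $t\in[0,1]$, satisfying these estimates uniformly, and of class $C^2$ in $t$ as a family of operators of some fixed order. The weights may vary with $t$ in a bounded set.
\end{definition}

We usually write $a$ for $\pi(a)$. One can always arrange $F^2=1$. Add a second copy of the bundle, with the opposite parity and with weights lowered by $\eps/2$, and replace $a$ and $F$ by
\begin{equation}\label{double}
\begin{pmatrix}a&0\\0&0\end{pmatrix}\ ,\qquad\begin{pmatrix}F&1-F^2\\1&-F\end{pmatrix}\ .
\end{equation}
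This is a module with $\eps/2$ in place of $\eps$. When $F^2=1$, let $\dd$ be the supercommutator with $F$ and put, for $n$ even and large,
\begin{align}
\ch_n(a_0,\dots,a_n)&=\tfrac12\Str\big((a_0-Fa_0F)\cdots(a_n-Fa_nF)\big)\label{ch}\\
&=(-1)^{n/2}\Str(a_0\,\dd a_1\cdots\dd a_n)\ .\nonumber
\end{align}
These are cyclic cocycles, and $\ch_{n+2}$ is cohomologous to $S\ch_n$ \cite[Part I]{C}. Both facts are algebraic consequences of $F^2=1$ and of the trace property, so they hold here. We denote the periodic class by $\ch(\pi,F)$. The weights serve only to prove convergence and do not enter (\ref{ch}).

Let $\kappa$ be an even operator such that $\kappa a_i=a_i\kappa=a_i$ for $i=0,\dots,n$. Multiplying $a_0\,\dd a_1\cdots\dd a_n$ on the right by $\kappa$ does not change its supertrace. Expand this product using $F^2=1$. Every remaining $F$ stands between two of the $a_i$, or between $a_n$ and $\kappa$, so it may be replaced by $\kappa F\kappa$. For the doubled module (\ref{double}) we use $\kappa\oplus0$ and obtain the same expression in the original $F$. In particular, the cocycle does not depend on the way $F$ is enlarged to an involution.

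Next consider a homotopy, which we double so that $F_t^2=1$. Let $\varphi_t=\Str(a_0\,\dd a_1\cdots\dd a_n)$. In the first two $t$-derivatives of this product, at least $n-2$ commutators are not differentiated. So for $n$ large we may differentiate under the trace. The derivation $X'=\dot X+\frac12[F\dot F,X]$ kills $F$, hence commutes with $\dd$, and $\Str X'=\Str\dot X$. Set
\[
\beta_t(a_0,\dots,a_{n+1})=\sum_{j=1}^{n+1}(-1)^{j-1}\Str(a_0\,\dd a_1\cdots\dd a_{j-1}\;a_j'\;\dd a_{j+1}\cdots\dd a_{n+1})\ .
\]
Each term is the trace of a cup product of derivations, so $b\beta_t=0$. Integrating by parts with $\Str\circ\,\dd=0$ gives $\beta_t(1,a_0,\dots,a_n)=\dot\varphi_t(a_0,\dots,a_n)$. Therefore $(n+1)(\varphi_1-\varphi_0)=(b+B)\int_0^1\beta_t\,dt$. We have obtained the two rules used in the sequel.

\begin{proposition}\label{rules}
{\rm(i)} If $\kappa$ is even and $\kappa a_i=a_i\kappa=a_i$ for all $i$, then $\ch_n(a_0,\dots,a_n)$ is the supertrace of a universal polynomial in the $a_i$ and $\kappa F\kappa$.

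{\rm(ii)} Homotopic modules have the same periodic character.\hfill$\Box$
\end{proposition}

\heading{IV. Descent to the surface}

We first replace $Q$ by the complex $D$. For $t\in[0,2]$, let $J_t$ be a quantisation of the scalar symbol $(1+\mu^2)^{-t/2}$ preserving each $E^j$, smooth in $t$, with $J_0=1$. For $t\in[0,1]$ put
\[
F_t=D_t+h_t\ ,\qquad D_t=J_tD\ ,\qquad h_t=J_{2-t}D^*\ .
\]
Then $F_1$ is the phase of $Q$. Give $E^j$ the weight $\ell_j=j(2t-\frac53)$. For $a\in\Bc_1$, the relations (\ref{symb}) and the invariance of $\mu^{-t}\si$ give the following bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 &[D_t,a]&[h_t,a]&D_t^2&D_th_t+h_tD_t-1&h_t^2\\ \hline
\mbox{degree}&1&-1&2&0&-2\\
\mbox{order}&1-2t&2t-2&3-4t&-1&4t-4\\
\mbox{weighted order}&-2/3&-1/3&-1/3&-1&-2/3
\end{array}
\]
Differentiation in $t$ only multiplies the symbols by logarithms. So this is a homotopy, and $\ch(Q)=\ch(\pi_1,D+h_0)$.

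The bound on $[h_t,a]$ uses no cancellation, and this frees us from the metric. Call \emph{parametrix} of $D$ any operator $h$ of degree $-1$ and order $-2$ such that $Dh+hD-1$ has order $-1$. By the table at $t=0$, the pair $(\pi,D+h)$ is a module as soon as $\pi(a)$ has degree 0 and order 0, and $[D,\pi(a)]$ has order 1. Its character does not depend on $h$, since parametrices form a convex set.

These conditions hold for all the $\pi_\la$, uniformly in $\la$. Indeed $q$ commutes with the pullback by (\ref{act}), while $\db$ commutes with it up to a term in $\la\,\db c_\psi\,\partial_r$, and the commutator of $D$ with a function has order 1. Each derivative in $\la$ raises the order by at most one. Thus $(\pi_\la\circ\mathrm{ev}_\la,D+h)$ is a homotopy of modules over the fixed algebra $\Bc$, and (\ref{T1}) gives
\begin{equation}\label{lambda0}
\ch_*(Q)=\Th_0\ch(\pi_0,D+h)\ .
\end{equation}

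\medskip
Now $\Gamma$ no longer moves the fibre, which we may compactify to the torus $\TT=\rr^2/10\zz^2$. Construct $h$ like $h_0$, but with the metric $\nu$ instead of $e^{2r}\nu$. We can take it invariant under the translations of $\rr^2$, with kernel supported in $|v-v'|<1$. Then $D+h$ also defines a module over $\cinfc(\Si\times\TT)\rtimes_0\Gamma$. Apply Proposition \ref{rules}(i) with $\kappa$ a function of $v$ equal to 1 on $\Omega$ and supported in $|v|<2$. It shows that the two characters agree on $\cinfc(\Si\times\Omega)\rtimes_0\Gamma$. So the character on the torus can serve as $\tilde\varphi$ in (\ref{T2}).

By the same rule with $\kappa=p$, the class $p^*\tilde\varphi$ is the character of the $\Ac$-module $D_p+h_p$ on the range of $p$, where
\[
D_p=\db+q_p\ ,\qquad q_p=pqp\ ,\qquad h_p=php\ .
\]
Here $D_p^2=0$, and $h_p$ is a parametrix of $D_p$ because $[D,p]$ has order 1.

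The operator $q_p$ is elliptic on $\TT$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\ker q_p\oplus\ker q_p^*$, and let $k$ be the partial inverse of $q_p$. Thus
\[
q_pk+kq_p=1-\Pi\ ,\qquad k^2=k\Pi=\Pi k=q_p\Pi=\Pi q_p=0\ .
\]
On $\Si\times\TT$ the operators $\Pi$ and $k$ have order 0, and they supercommute with $\db$ and with $\Ac$. Let $G_\Si$ be a properly supported pseudodifferential operator on $\Si$ whose principal symbol is inverse to that of $\db$. Then $G_\Si\Pi$ has order $-2$. Consider
\[
D_p+k_t\ ,\qquad k_t=(1-t)h_p+t(G_\Si\Pi+k)\ ,
\]
this time with the weights $\ell_j=-j/2$. Write $\db a=(\db f)U^*_\psi$ for $a=fU^*_\psi\in\Ac$. Since $[k,a]=0$ and $k^2=0$, we have the following bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &[D_p,a]=\db a&[k_t,a]&D_pk_t+k_tD_p-1&k_t^2\\ \hline
\mbox{degree}&1&-1&0&-2\\
\mbox{order}&0&-2&-1&-2\\
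\mbox{weighted order}&-1/2&-3/2&-1&-1
\end{array}
\]
So this is again a homotopy. With the same weights, $\db+G_\Si$ is an $\Ac$-module on $\Si$. By convexity its character is independent of $G_\Si$, and we denote it by $\ch(\db)$.

At $t=1$ the module splits along $\Pi$. On the kernel of $\Pi$ the operator is $D_p+k$. Its square is 1 and its commutator with $a$ is $\db a$. A product of two such commutators contains $d\zb\wedge d\zb$, so the character vanishes. On the range of $\Pi$ we find $\db+G_\Si$ tensored with the graded space $\ker q_p\oplus\ker q_p^*$. Hence
\[
p^*\tilde\varphi=\Ind(q_p)\,\ch(\db)\ ,
\]
and likewise for $p_0$.

The index is read from the principal symbol of (\ref{q}). The first entry has a real scalar symbol and contributes 0. The second has the symbol of the square of the Cauchy-Riemann operator of the line bundle defined by $p$. On a torus the index of that operator is the degree of the bundle. (This classical fact is also a special case of Proposition \ref{todd}, whose proof does not use it.) Therefore $\Ind q_p=2$ and $\Ind q_{p_0}=0$. With (\ref{T2}) and (\ref{lambda0}) this proves

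\begin{proposition}\label{descent}
For any pseudogroup $\Gamma$ of conformal mappings of $\Si$, one has $\ch_*(Q)=2\ch(\db)$ in $HP(\Ac)$.\hfill$\Box$
\end{proposition}

\heading{V. The Riemann-Roch theorem}

From now on $\Gamma$ has no fixed point: if $\psi(z)=z$, then $\psi$ is the identity near $z$. The set $\{\psi z=z\}$ is then open and closed in $\Dom\psi$. For a 2-form $\al$, let $\int\al U^*_\psi$ be the integral of $\al$ over this set. This is a closed graded trace on the crossed product of the compactly supported forms by $\Gamma$, with $d(\al U^*_\psi)=(d\al)U^*_\psi$ and $d=\partial+\db$. The commutator of $\partial$ with the generator of the modular group of $\nu$ is the derivation
\[
\delta^\nu(fU^*_\psi)=\partial\ln(\psi^*\nu/\nu)\,fU^*_\psi\ .
\]
If $\nu$ is locally $e^u$ times the Euclidean volume, its curvature is $R^\nu=\partial\db u$.

\begin{definition}[\cite{P1}]\label{classes}
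The fundamental class $[\Si]$ and the Euler class $e(\Si\rtimes\Gamma)$ are represented by
\begin{align*}
[\Si](a_0,a_1,a_2)&=\frac{i}{2\pi}\int a_0\,da_1\,da_2\ ,\\
e^\nu(a_0,a_1,a_2)&=\frac1{2\pi i}\int\big(a_2a_0a_1R^\nu+a_0(da_1\,\delta^\nu a_2+\delta^\nu a_1\,da_2)\big)\ .
\end{align*}
\end{definition}

The factor $i/2\pi$ is not written in \cite{P1}, where the coefficient of $[\Si]$ is found by identifying this cocycle with the fundamental class in de Rham homology. It is the factor which that identification requires: $[\Si]$ then pairs with a vector bundle to give its degree.

Both coboundaries that we shall meet have the same form. For a linear functional $L$ on 1-forms, the cyclic cochain $\eta_L(a_0,a_1)=L(a_0\,da_1-a_1\,da_0)$ satisfies, by the Leibniz rule,
\begin{equation}\label{cob}
b\eta_L(a_0,a_1,a_2)=-L(a_0\,da_1\,a_2+a_1\,da_2\,a_0+a_2\,da_0\,a_1)\ .
\end{equation}

\medskip
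Suppose first that $\Si$ is a disjoint union of unit discs. For the Euclidean volume we write $e^{\rm flat}$ and $\delta$, so that $\delta(fU^*_\psi)=(\psi''/\psi')\,dz\,fU^*_\psi$. Place each disc in its own Riemann sphere, and let $\db$ act on the line bundle $\mathcal{O}(-1)$, whose holomorphic sections near $\infty$ are the holomorphic functions vanishing there. This operator is invertible. On forms supported in $\cc$ its inverse is the Cauchy transform
\[
G(g\,d\zb)(z)=\int\frac{g(w)}{z-w}\,dm(w)\ ,\qquad dm=\frac{d\zb\wedge dz}{2\pi i}\ .
\]
By convention $1/(z-w)$ is zero when $z$ and $w$ lie in different spheres.

The operator $F=\db+G$ is an involution. It is bounded if we use the $L^2$ norm on forms and the ordinary Sobolev norm with one derivative on functions. On functions $a-FaF=G\,\db a$, which lies in every Schatten class of exponent $>2$, and on forms $a-FaF$ is conjugate to $-G\,\db a$. So we have a 3-summable Fredholm module in the sense of \cite{C}, and its character is already represented by (\ref{ch}) with $n=2$. For $a_j=f_jU^*_{\psi_j}$ this cocycle is
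\begin{align}
\chi(a_0,a_1,a_2)&=\Tr(G\,\db a_0\,G\,\db a_1\,G\,\db a_2)\nonumber\\
&=\iiint\frac{\partial_{\zb}f_0(z_0)\;\partial_{\zb}f_1(z_1)\;\partial_{\zb}f_2(z_2)}{(\psi_2z_2-z_0)(\psi_0z_0-z_1)(\psi_1z_1-z_2)}\,dm^{3}\ .\label{triple}
\end{align}
Since $1/z$ is locally in $L^{3/2}$, the inequalities of Young and H\"older show that the triple product has a continuous kernel and that the integral converges absolutely.

Integrating in one of the variables produces, for $a=fU^*_\psi$, the function
\[
K_a(x,y)=\int\frac{\partial_{\zb}f(w)}{(x-w)(\psi w-y)}\,dm(w)\ .
\]
It is computed by Cauchy's formula and its derivative,
\[
\int\frac{\partial_{\zb}f(w)}{w-x}\,dm(w)=-f(x)\ ,\qquad \mathrm{p.v.}\!\int\frac{\partial_{\zb}f(w)}{(w-x)^2}\,dm(w)=-\partial_zf(x)\ ,
\]
because $\partial_{\zb}f$ integrates to zero against a function holomorphic on $\Dom\psi$. Unless $y=\psi x$, the poles $w=x$ and $w=\psi^{-1}y$ are simple, and
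\begin{equation}\label{simple}
K_a(x,y)=\frac{f(x)}{\psi x-y}-\frac{f(\psi^{-1}y)\,(\psi^{-1})'(y)}{x-\psi^{-1}y}\ .
\end{equation}
Here a term is zero if $\psi x$, or $\psi^{-1}y$, is undefined. For $y=\psi x$ there is one double pole, with polar part
\[
-\frac1{\psi'(x)}\Big(\frac1{(w-x)^2}-\frac{\psi''(x)}{2\psi'(x)}\,\frac1{w-x}\Big)\ ,
\]
and the principal value is
\begin{equation}\label{doublepole}
K_a(x,\psi x)=\frac1{\psi'(x)}\Big(\partial_zf-\frac12\,\frac{\psi''}{\psi'}\,f\Big)(x)\ .
\end{equation}
This is where $\partial-\frac12\delta$ comes from.

For two $(0,1)$-forms $\al=g\,d\zb\,U^*_\phi$ and $\beta=\tilde g\,d\zb\,U^*_\psi$, put
\[
I(\al,\beta)=\lim_{\eps\to0}\iint_{|\phi z-w|>\eps}\frac{g(z)\,\tilde g(w)}{(\phi z-w)(\psi w-z)}\,dm(z)\,dm(w)\ .
\]
As $\Gamma$ has no fixed point, the curves $w=\phi z$ and $z=\psi w$ coincide near any point where they meet. Locally the integrand therefore has either an integrable simple pole or a double pole along one curve. So the integral in $w$ converges uniformly in $z$ as $\eps\to0$. Near a double pole, the region $|\psi w-z|>\eps$ differs from $|w-\phi z|>\eps|\phi'(z)|$ by a set of $w$ of area $O(\eps^3)$, on which the integrand is $O(\eps^{-2})$. Both cutoffs thus give the same limit, which means that
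\[
I(\al,\beta)=I(\beta,\al)\ .
\]

Now restrict (\ref{triple}) to $|\psi_1z_1-z_2|>\eps$ and integrate in $z_0$. This produces $K_{a_0}(\psi_2z_2,z_1)$, given almost everywhere by (\ref{simple}). As $\eps\to0$, the first term of (\ref{simple}) yields $I(\db a_1,\db a_2\,a_0)$. After the substitution $z_1=\psi_0z$, the second yields $-I(a_0\,\db a_1,\db a_2)$. By the symmetry of $I$,
\begin{equation}\label{two}
\chi(a_0,a_1,a_2)=I(\db a_2\,a_0,\ \db a_1)-I(a_0\,\db a_1,\ \db a_2)\ .
\end{equation}

For the second integration, note that $I(\al,\db a)=\int g(z)K_a(\phi z,z)\,dm(z)$. Define a functional on 1-forms, zero in type $(1,0)$, by
\[
L(g\,d\zb\,U^*_\phi)=\int_{\phi z\ne z}\frac{g(z)}{\phi z-z}\,dm(z)\ .
\]
The domain of integration is open and closed in $\Dom\phi$, and $1/(\phi z-z)$ is holomorphic on it. So $L$ is continuous and $L(da)=0$. Use (\ref{doublepole}) at the points where $\psi\phi z=z$, and (\ref{simple}) at the others, substituting $z=\psi w$ in its second term. The result is
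\begin{equation}\label{one}
I(\al,\db a)=\frac1{2\pi i}\int\al\,(\partial a-\tfrac12\delta a)+L(\al a-a\al)\ .
\end{equation}
Insert (\ref{one}) in (\ref{two}) and use the graded trace property:
\begin{align*}
\chi(a_0,a_1,a_2)=&-\frac1{2\pi i}\int a_0\Big((\partial a_1-\tfrac12\delta a_1)\,\db a_2+\db a_1\,(\partial a_2-\tfrac12\delta a_2)\Big)\\
&+L(da_2\,a_0a_1+a_2a_0\,da_1-a_1\,da_2\,a_0-a_0\,da_1\,a_2)\ .
\end{align*}
The first line is $[\Si]+\frac12e^{\rm flat}$, because $\delta a$ has type $(1,0)$. The second is (\ref{cob}), because $L(d(a_2a_0a_1))=0$. We arrive at an identity of cochains,
\begin{equation}\label{flat}
\chi=[\Si]+\tfrac12e^{\rm flat}+b\eta_L\ .
\end{equation}

Still on a union of discs, let $\nu$ be $e^u$ times the Euclidean volume, and put $\om=\partial u$. Then $\delta^\nu a=\delta a-[\om,a]$ and $d\om=-R^\nu$. Stokes' formula gives $\int a_2a_0a_1R^\nu=\int d(a_2a_0a_1)\,\om$. Moving $\om$ to the right under the trace, we get
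\begin{align}
2\pi i\,(e^\nu-e^{\rm flat})(a_0,a_1,a_2)&=\int d(a_2a_0a_1)\,\om-\int a_0\big(da_1\,[\om,a_2]+[\om,a_1]\,da_2\big)\nonumber\\
&=\int(a_0\,da_1\,a_2+a_1\,da_2\,a_0+a_2\,da_0\,a_1)\,\om\ ,\label{vol}
\end{align}
which is a coboundary by (\ref{cob}).

\medskip
Finally let $\Si$ be arbitrary. Take a locally finite atlas of discs $U_i$, and real functions $\rho_i\in\cinfc(U_i)$ with $\sum\rho_i^2=1$. Let $\Si'$ be the disjoint union of the $U_i$, with the volume form induced by $\nu$. The local lifts of the elements of $\Gamma$ form a pseudogroup $\Gamma'$ on $\Si'$, again without fixed point. Let $V$ be the column $(\rho_i)$, which maps forms on $\Si$ to forms on $\Si'$, and let $W$ be the row $(\rho_i)$, which maps them back. Then
\begin{equation}\label{VW}
WV=1\ ,\qquad W\,dV=dW\,V=\sum\rho_i\,d\rho_i=0\ ,\qquad dW\,dV=\sum d\rho_i\wedge d\rho_i=0\ .
\end{equation}
So $\theta(a)=VaW$ is a homomorphism from $\Ac$ to $\cinfc(\Si')\rtimes\Gamma'$, and $W\db V=\db$ as operators. We may choose $G_\Si=WGV$. Proposition \ref{rules}(i) with $\kappa=VW$ then shows that $\ch(\db)$ is the pullback by $\theta$ of the character of $\db+G$. In other words it is the class of $\theta^*\chi$.

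On the other hand, $\delta^\nu\theta(a)=V(\delta^\nu a)W$, since the changes of chart preserve $\nu$. When $\theta(a_j)$ is substituted in Definition \ref{classes}, all terms containing $dV$ or $dW$ vanish under the trace by (\ref{VW}). Hence $\theta^*[\Si']=[\Si]$ and $\theta^*e^\nu=e^\nu$. Applying (\ref{flat}) and (\ref{vol}) on $\Si'$, we obtain

\begin{proposition}\label{todd}
If $\Gamma$ has no fixed point, then for every volume form $\nu$ the cochain $[\Si]+\frac12e^\nu$ is a cyclic cocycle representing $\ch(\db)$.\hfill$\Box$
\end{proposition}

Together, Propositions \ref{descent} and \ref{todd} give the theorem of \cite{P1}.

\begin{theorem}
Let a discrete pseudogroup $\Gamma$ act by local conformal mappings, without fixed point, on a Riemann surface $\Si$ without boundary. In the periodic cyclic cohomology of $\cinfc(\Si)\rtimes\Gamma$, the Dolbeault $K$-cycle has Chern character
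\[
\ch_*(Q)=2[\Si]+e(\Si\rtimes\Gamma)\ .
\]
\hfill$\Box$
\end{theorem}

\end{document}
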